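\documentclass{amsart}
\usepackage{amsmath,amssymb,a4wide}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb R}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\sT}{\mathsf T}
\newcommand{\sN}{\mathsf N}
\newcommand{\bom}{\boldsymbol\omega}
\newcommand{\uk}{\underline k}
\newcommand{\ok}{\overline k}

\begin{document}
\title[Nonlocal two-phase Stefan problem]{Optimal moduli of continuity for the nonlocal two-phase Stefan problem with $p$-growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the optimal interior modulus of continuity for bounded weak solutions of the two-phase Stefan problem driven by a fractional $p$-Laplacian with measurable kernel, for all $p>1$ and $s\in(0,1)$. It is $|\ln r|^{-n(p-1)/(n-sp)}$ for $2n/(n+s)<p<n/s$, it is $\exp(-\alpha|\ln r|^{1/2})$ for $sp=n$, and it is H\"older for $sp>n$. For $p<2n/(n+s)$ it is $|\ln r|^{-1}$, with an extra iterated logarithm at the endpoint. Examples with a constant kernel show that the rates for $sp\le n$ cannot be improved. At the parabolic boundary the oscillation decays like a power.
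\end{abstract}
\maketitle

\section{Introduction}
We consider the nonlocal two-phase Stefan problem
\begin{equation}\label{eq.main}
\partial_t(u+\beta(u))+\cL u\ni0\quad\text{in }\Omega_T=\Omega\times(0,T],
\end{equation}
where $\Omega\subset\R^n$ is bounded and open, $n\ge2$, and
\[
\cL u(x,t)=\mathrm{p.v.}\int_{\R^n}\frac{J_p(u(x,t)-u(y,t))}{|x-y|^{n+sp}}K(x,y,t)\,dy,\qquad J_p(a)=|a|^{p-2}a.
\]
Here $s\in(0,1)$, $p>1$, and $K$ is measurable and symmetric in $(x,y)$, with $\Lambda^{-1}\le K\le\Lambda$. The maximal monotone graph $\beta$ satisfies
\[
\beta=0\ \text{ on }(-\infty,-\epsilon),\qquad\beta=1\ \text{ on }(\epsilon,\infty)
\]
for some $\epsilon\in[0,1)$. The Stefan problem proper is the case $\epsilon=0$, while $\epsilon>0$ covers its usual regularizations. Our aim is to determine how continuous the temperature $u$ is.

\subsection{History and Motivation}
For the classical Stefan problem, continuity of the temperature goes back to \cite{CF79} for one phase and to \cite{CE83,DiB82}, among others, for two phases. For diffusion of $p$-Laplace type, a modulus $|\ln r|^{-\varsigma}$ was obtained in \cite{BKU14}, with $\varsigma=p/(n+p)$ when $2<p<n$. Boundary estimates are in \cite{BKLU18,Lia22}, and the singular range is studied in \cite{Lia21}. Gianazza, Liao and Urbano \cite{GLU24} improved the interior modulus to $\exp(-c|\ln r|^{1/n})$ for $p=n\ge3$, and to a H\"older modulus for $p>\max\{2,n\}$.

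For linear nonlocal diffusion, Athanasopoulos, Caffarelli and Milakis \cite{ACM22} obtained continuity with a small power of the logarithm as modulus. The work closest to ours is that of Kim, Lee and Prasad \cite{KLP25}. For $p>2$ they prove the modulus $|\ln r|^{-\varsigma/2}$, with an unspecified $\varsigma\in(0,1)$, for the regularized problem in the interior and at the lateral boundary. They then construct a solution of the Cauchy--Dirichlet problem with this modulus.

We replace that modulus by the optimal one. Our estimates hold for all $p>1$ and for every bounded weak solution, whether or not it is a limit of regularized solutions.

\subsection{Interior Oscillation Estimate}
Let $L^{p-1}_{sp}(\R^n)$ be the space of functions $f$ with $\int|f|^{p-1}(1+|y|)^{-n-sp}dy<\infty$. We write $d\mu=|x-y|^{-n-sp}dx\,dy$ and
\[
\cE_t(u,\zeta)=\frac12\iint_{\R^n\times\R^n}J_p(u(x,t)-u(y,t))(\zeta(x)-\zeta(y))K(x,y,t)\,d\mu .
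\]

\begin{definition}\label{def.sol}
Let $B$ be a ball and $I$ a bounded interval. A pair $(u,w)$ is a \emph{weak solution in $(B\cap\Omega)\times I$} if
\[
u\in L^p(I;W^{s,p}(B))\cap L^\infty(B\times I)\cap L^\infty(I;L^{p-1}_{sp}(\R^n)),\qquad w\in u+\beta(u)\text{ a.e. in }B\times I,
\]
and $\frac d{dt}\int w\zeta\,dx+\cE_t(u,\zeta)=0$ in $\mathcal D'(I)$ for every $\zeta\in W^{s,p}(\R^n)$ that has compact support in $B$ and vanishes a.e.\ outside $\Omega$. If $I=(0,T]$, we say that $w$ has the \emph{initial datum} $w_0\in L^\infty(B)$ if $\int w(\cdot,t)\zeta\to\int w_0\zeta$ as $t\downarrow0$ for all such $\zeta$.
\end{definition}

We call $w$ the enthalpy. For $z_0=(x_0,t_0)$ we set
\[
Q_r[\omega](z_0)=B_r(x_0)\times(t_0-\omega^{2-p}r^{sp},t_0],\qquad Q_r(z_0)=Q_r[1](z_0),
\]
\[
\mathrm{Tail}(u;B_R(x_0)\times I)=\sup_{t\in I}\Big(R^{sp}\int_{\R^n\setminus B_R(x_0)}\frac{|u(y,t)|^{p-1}}{|y-x_0|^{n+sp}}\,dy\Big)^{\frac1{p-1}} .
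\]
Put $p_*=\frac{2n}{n+s}<2$ and, when $sp<n$, $q=\frac{n(p-1)}{n-sp}$. Note that $q>1$ exactly when $p>p_*$. For $r\in(0,1]$ define
\begin{equation}\label{eq.modulus}
\bom(r)=\begin{cases}
(\ln\frac er)^{-1}&\text{if }1<p<p_*,\\[2pt]
\big(\ln\frac er\cdot\ln(e\ln\frac er)\big)^{-1}&\text{if }p=p_*,\\[2pt]
(\ln\frac er)^{-q}&\text{if }p_*<p<n/s,\\[2pt]
\exp\big(-\alpha(\ln\frac er)^{1/2}\big)&\text{if }p=n/s,\\[2pt]
r^\alpha&\text{if }p>n/s.
\end{cases}
\end{equation}

\begin{theorem}\label{thm.int}
There are $c\ge1$ and $\alpha\in(0,1)$, depending only on $n,s,p,\Lambda$, with the following property. Let $(u,w)$ be a weak solution in $Q=Q_R[\omega_0](z_0)\subset\Omega_T$, where
\[
\omega_0\ge\max\{1,\ 2\|u\|_{L^\infty(Q)},\ \mathrm{Tail}(u;Q)\}.
\]
Then
\[
\osc_{Q_r[\omega_0](z_0)}u\le c\,\omega_0\,\bom(r/R)+4\epsilon\qquad\text{for all }r\in(0,R].
\]
\end{theorem}

For $2<p<n/s$, the exponent $\varsigma/2<1/2$ of \cite{KLP25} thus becomes $q>p-1$. For $sp\ge n$ the modulus is no longer logarithmic. The next theorem shows that the estimate is optimal, already for the fractional $p$-Laplacian and a single phase.

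\begin{theorem}\label{thm.sharp}
Let $K\equiv1$, $\epsilon=0$ and $sp\le n$. There is $c=c(n,s,p)$ such that for every $r\in(0,1/c)$ there is a weak solution in $B_1\times(-\frac12,0]$ with $0\le u\le1$ in $\R^n\times(-\frac12,0]$ and
\[
\osc_{Q_r(0)}u\ge\begin{cases}\bom(r)/c&\text{if }sp<n,\\ \exp\big(-c(\ln\frac er)^{1/2}\big)&\text{if }sp=n.\end{cases}
\]
\end{theorem}

We do not identify the best constant $\alpha$ in the last two cases of \eqref{eq.modulus}.

\subsection{Oscillation Estimate near the Boundary}
As in \cite{KLP25}, we assume that for some $\alpha_0\in(0,1)$
\begin{equation}\label{eq.density}
|B_r(x_0)\setminus\Omega|\ge\alpha_0|B_r|\qquad\text{for all }x_0\in\partial\Omega,\ r\in(0,1].
\end{equation}
At the boundary the latent heat does not prevent power decay, whatever the values of $s$ and $p$.

\begin{theorem}\label{thm.lat}
Assume \eqref{eq.density} and let $\epsilon=0$, $x_0\in\partial\Omega$, $R\le1$ and $M\ge1$. Let $(u,w)$ be a weak solution in $Q_R(z_0)\cap(\Omega\times\R)$ with $u=g$ in $\Sigma=Q_R(z_0)\setminus(\Omega\times\R)$. Suppose that $\|u\|_{L^\infty(Q_R(z_0))}+\mathrm{Tail}(u;Q_R(z_0))\le M$. Then
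\[
\osc_{Q_r(z_0)}u\le c\,(r/R)^{\alpha}+\osc_\Sigma g\qquad\text{for all }r\in(0,R],
\]
where $\alpha=\alpha(n,s,p,\Lambda,\alpha_0)\in(0,1)$ and $c$ depends in addition on $M$.
\end{theorem}

\begin{theorem}\label{thm.ini}
Let $x_0\in\overline\Omega$, $Q=B_R(x_0)\times(0,R^{sp}]$, and $g\in C(\overline Q)$ with $|g|\le M$. Let $(u,w)$ be a weak solution in $Q\cap(\Omega\times\R)$ with $u=g$ in the rest of $Q$, and with an initial datum $w_0\in g(\cdot,0)+\beta(g(\cdot,0))$. Suppose that $\|u\|_{L^\infty(Q)}+\mathrm{Tail}(u;Q)\le M$. Then, with $c=c(n,s,p,\Lambda)$,
\[
\osc_{B_r(x_0)\times(0,r^{sp}]}u\le cM^{p-1}(r/R)^{sp}+\osc_Qg\qquad\text{for all }r\in(0,R/2].
\]
\end{theorem}

\subsection{Continuity up to the boundary}
Write $d(z_1,z_2)=|x_1-x_2|+|t_1-t_2|^{1/(sp)}$.

\begin{theorem}\label{thm.glob}
Assume \eqref{eq.density}, and let $\epsilon=0$ and $\Omega\Subset\Omega'$. Let $g$ have the modulus of continuity $\omega_g$ with respect to $d$ on $\overline{\Omega'}\times[0,T]$. Let $(u,w)$ be a weak solution in $(B\cap\Omega)\times(0,T]$ for every ball $B\Subset\Omega'$, with $u=g$ outside $\Omega$ and with an initial datum in $g(\cdot,0)+\beta(g(\cdot,0))$. Suppose that $|u|,|g|\le M$ in $\R^n\times(0,T]$. Then $u\in C(\overline\Omega\times[0,T])$ and
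\[
|u(z_1)-u(z_2)|\le c\,\bom(d)+\omega_g(3d^{1/8})\qquad\text{whenever }d=d(z_1,z_2)\le1 .
\]
Here $\alpha=\alpha(n,s,p,\Lambda,\alpha_0)$, and $c$ depends in addition on $M,T,\Omega,\Omega'$.
\end{theorem}

This applies in particular to the solution constructed in \cite{KLP25}. If $g$ is H\"older continuous, that solution has the modulus $\bom$ on all of $\overline\Omega\times[0,T]$.

\subsection{Technical Tools}
We track the enthalpy rather than the temperature. A cold point receives heat directly from all warm points, and Lemma \ref{lem.melt} converts this into a pointwise lower bound for $w$.

Suppose that $p_*<p<n/s$ and that the oscillation is $\omega$. At each of about $N$ consecutive scales we prove an alternative. Either $\sup u$ falls by a multiple of $\omega/N$, or the cold set is so small that $\inf w$ rises by a multiple of $\omega N^{q-1}$. Once $\omega N^q\approx1$, either the oscillation has dropped by a fixed factor or the latent heat is nearly used up. This explains the exponent $q$.

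Several ingredients come from earlier work. The favourable nonlocal term in the energy estimate was exploited in \cite{CCV11,Coz17,APT22,Lia24}. Time-dependent levels were used to absorb tails in \cite{KW24}, and \cite{Pra26} uses the favourable interactions to drive a barrier. Our entropy inequality is a nonlocal analogue of those in \cite{AL83,Car99}. Lemma \ref{lem.mass} adapts test functions from the theory of weak Harnack inequalities \cite{Kuu08,DKP16}. Capacity estimates were used for the local Stefan problem in \cite{GLU24}. The treatment of tails along the iteration follows \cite{Lia24,KLP25}.

\subsection{Organization of the paper}
Section \ref{sec:2} contains the entropy inequality and the lower bound for the enthalpy. Theorems \ref{thm.int}, \ref{thm.lat}, \ref{thm.ini} and \ref{thm.glob} are proved in Sections \ref{sec:3}, \ref{sec:4}, \ref{sec:5} and \ref{sec:6}. The examples are built in Section \ref{sec:7}.

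\section{Preliminaries}\label{sec:2}
Constants depending only on $n,s,p,\Lambda$ are called universal, and $c\ge1$ denotes such a constant. The positive constants $c_1,c_2,\dots$ are local to each proof. Suprema, infima and oscillations are essential. Time slices are always chosen among the Lebesgue points of $t\mapsto w(\cdot,t)\in L^1$. We write $u_x=u(x,t)$, $v\wedge l=\min\{v,l\}$ and $[f]_B^p=\iint_{B\times B}|f_x-f_y|^pd\mu$, and $(f)_B$ is the mean of $f$ over $B$. For a function $f$ vanishing in a cylinder $B_\rho\times I$ we put
\[
\sT(f)=\sup_{t\in I}\int_{\R^n}|f(y,t)|^{p-1}|y|^{-n-sp}\,dy .
\]

We write the inclusion $w\in u+\beta(u)$ as $u=\Phi(w)$. In this section $\Phi:\R\to\R$ may be any nondecreasing $1$-Lipschitz surjection. This class of equations is invariant under $(u,w)\mapsto(-u,-w)$, under adding constants to $u$ and to $w$, and under the scaling
\begin{equation}\label{eq.scale}
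(u,w)\mapsto\kappa^{-1}(u,w)(\rho x,\kappa^{2-p}\rho^{sp}t).
\end{equation}
This scaling multiplies $\sT$ by $\rho^{sp}\kappa^{1-p}$.

Let $(u,w)$ be a weak solution in $(B\cap\Omega)\times I$. We call a level $k$ \emph{admissible} if $\Phi(k)<\inf_{(B\setminus\Omega)\times I}u$. If $B\subset\Omega$, every level is admissible.

Let $\theta$ be a bounded nonincreasing function of $w$ and let $0\le\zeta\in C_c^1(B)$. On $B\times B$ we have
\begin{equation}\label{eq.split}
J_p(u_x-u_y)(\theta_x\zeta_x-\theta_y\zeta_y)=J_p(u_x-u_y)\Big[(\theta_x-\theta_y)\frac{\zeta_x+\zeta_y}2+\frac{\theta_x+\theta_y}2(\zeta_x-\zeta_y)\Big].
\end{equation}
The first product is nonpositive. The second is integrable with respect to $d\mu\,dt$, and so is the contribution of pairs outside $B\times B$. Hence $\int\cE_t(u,\theta\zeta)\,dt$ is well defined in $[-\infty,\infty)$, although $\theta$ need not belong to $W^{s,p}$.

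\begin{lemma}\label{lem.entropy}
Let $\ok$ be admissible. Let $\theta(\xi,t)\ge0$ be locally Lipschitz, nonincreasing in $\xi$, and zero for $\xi\ge\ok$. Assume that $\partial_\xi\theta$ is Lipschitz in $t$, locally uniformly in $\xi$, and put $\Theta(\xi,t)=\int_\xi^\infty\theta(k,t)\,dk$. Then for $0\le\zeta\in C_c^1(B)$ and $t_1<t_2$,
\[
\int_B\Theta(w,t)\zeta\,dx\Big|_{t_1}^{t_2}\le\int_{t_1}^{t_2}\Big(\int_B(\partial_t\Theta)(w,t)\zeta\,dx+\cE_t(u,\theta(w,t)\zeta)\Big)dt .
\]
If $w$ has an initial datum $w_0$, one may take $t_1=0$ and $w(\cdot,0)=w_0$.
\end{lemma}
\begin{proof}
If there is an initial datum, we set $w=w_0$ and $\cE_t=0$ for $t<0$, and argue on the enlarged interval. Let $0\le\zeta\in C_c^1(B\times I)$.

\emph{Step 1.} Let $g\ge0$ be Lipschitz and nonincreasing, zero for large arguments, and such that $g(u)=0$ outside $\Omega$. The function $G(\xi)=\int_\xi^\infty g(\Phi(k))\,dk$ is convex, so
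\[
G(w(t))-G(w(t-h))\le-g(u(t))\,(w(t)-w(t-h)).
\]
Multiply by $\zeta(t)/h$, integrate, and use the equation on $(t-h,t)$ with the test function $g(u(t))\zeta(t)$. Steklov averages converge in $L^{p'}$ with values in the dual of the test space. Letting $h\to0$ therefore gives
\[
-\iint G(w)\,\partial_t\zeta\le\int\cE_t(u,g(u)\zeta)\,dt .
\]

\emph{Step 2.} For $E\subset B\times I$ put $S_E(\zeta)=\int\cE_t(u,\chi_E\zeta)\,dt$. We claim that for every $k\le\ok$
\begin{equation}\label{eq.kato}
\partial_t(k-w)_+\le S_{\{w<k\}}\quad\text{in }\mathcal D'(B\times I).
\end{equation}
Let $l=\Phi(k)$, $[k_-,k_+]=\Phi^{-1}(l)$, $E_-=\{u<l\}$ and $E_+=\{u\le l\}$. In Step 1 let $g$ tend to $\chi_{(-\infty,l)}$ or to $\chi_{(-\infty,l]}$. Using Fatou's lemma for the first product in \eqref{eq.split} and dominated convergence for the rest, we obtain $\partial_t(k_\pm-w)_+\le S_{E_\pm}$.

In particular the integrals defining $S_{E_\pm}$ converge absolutely. Hence $\nu_\pm=S_{E_\pm}-\partial_t(k_\pm-w)_+$ are nonnegative distributions, that is, Radon measures. Moreover
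\[
F(x,t)=\chi_{\{u=l\}}\int_{\R^n}\frac{J_p(l-u_y)}{|x-y|^{n+sp}}K\,dy
\]
converges absolutely and belongs to $L^1_{\rm loc}$, and $S_E=F\chi_E$ for $E\subset\{u=l\}$. So the function $e=(k_+-w)_+-(k_--w)_+$ satisfies $\partial_te=F-\nu_++\nu_-$.

Let $\eta$ be smooth with $0\le\eta'\le1$. Mollifying in $(x,t)$ and passing to the limit gives $\partial_t\eta(e)\le\eta'(e)F+\nu_-$. Now let $\eta(\xi)\to(\xi-k_++k)_+$ with $\eta'\to\chi_{(k_+-k,\infty)}$. Since $(k-w)_+=(k_--w)_++(e-k_++k)_+$, we find
\[
\partial_t(k-w)_+\le S_{E_-}-\nu_-+F\chi_{\{w<k\}}+\nu_-=S_{\{w<k\}} .
\]

\emph{Step 3.} We have $\theta(w,t)=-\int\chi_{\{w<k\}}\partial_k\theta(k,t)\,dk$ and $\Theta(w,t)=-\int(k-w)_+\partial_k\theta(k,t)\,dk$. Test \eqref{eq.kato} with $-\zeta\,\partial_k\theta(k,t)\ge0$ and integrate in $k$. Then let $\zeta$ approximate $\zeta(x)\chi_{(t_1,t_2)}(t)$.
\end{proof}

\begin{lemma}\label{lem.energy}
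Let $\theta$ be as above and $0\le\psi\in C_c^1(B)$. Put $\theta_x=\theta(w_x,t)$ for $x\in B$ and $\theta_x=0$ otherwise. Suppose that $\theta_x>\theta_y$ whenever $x\in B$, $u_x<u_y$ and $\theta_y>0$. Then
\begin{align*}
\cE_t(u,\theta\psi^p)\le{}&-\frac1{2\Lambda}\iint_{\{x\in B,\ u_x<u_y\}}(u_y-u_x)^{p-1}(\theta_x-\theta_y)\psi_x^p\,d\mu\\
&+c\iint_{\{x\in B,\ u_x<u_y,\ \theta_y>0\}}\theta_y\Big(\frac{(u_y-u_x)\theta_x}{\theta_x-\theta_y}\Big)^{p-1}|\psi_x-\psi_y|^p\,d\mu\\
&+\Lambda\iint_{\{x\in B,\ y\notin B\}}(u_x-u_y)_+^{p-1}\theta_x\psi_x^p\,d\mu .
\end{align*}
\end{lemma}
\begin{proof}
By symmetry, $\cE_t(u,\theta\psi^p)=-\iint_{\{u_x<u_y\}}(u_y-u_x)^{p-1}(\theta_x\psi_x^p-\theta_y\psi_y^p)K\,d\mu$. The pairs with $x\notin B$ give the last term, and the pairs with $\theta_y=0$ are contained in the first. For the remaining pairs use the elementary inequality $\psi_y^p\le(1+\delta)\psi_x^p+c\,\delta^{1-p}|\psi_x-\psi_y|^p$, valid for $\delta\in(0,1]$, with $\delta=(\theta_x-\theta_y)/(2\theta_x)$.
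\end{proof}

The next lemma is our main tool. Its constants do not depend on $\Phi$, and the length of the time interval is arbitrary.

\begin{lemma}\label{lem.melt}
There are universal $c_0,C_0>0$ with the following property. Let $(u,w)$ be a weak solution in $(B_\rho\cap\Omega)\times(t_1,t_2]$ with $u\ge a$ in $B_\rho\times(t_1,t_2]$. Let $m>0$ and let $\ok$ be admissible with $\Phi(\ok)\le a+m$. Suppose that $w\ge\uk$ in $B_\rho\times(t_1,t_2]$, or that $w$ has an initial datum $w_0\ge\uk$ at $t_1$. Let $f\ge0$ be a bounded function of $t$ with
\[
f(t)\le\int_{\R^n}\frac{(u(y,t)-a-m)_+^{p-1}}{|x-y|^{n+sp}}\,dy\qquad\text{for all }x\in B_\rho,
\]
and put $\sT=\sT((a-u)_+)$. Then, in $B_{\rho/2}\times(t_1,t_2]$,
\[
w(x,t)\ge\min\Big\{\ok,\ \uk+c_0\int_{t_1}^tf\Big\}-C_0\big(m^{p-1}\rho^{-sp}+\sT\big)(t-t_1).
\]
If $f\ge C_0\sT$ on $(t_1,t_2]$, the term $\sT$ may be omitted.
\end{lemma}
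\begin{proof}
We may assume $a=0$, $m=\rho=1$, $t_1=0$ and $t_2=T$. Since $t_2$ can be lowered, it suffices to prove the bound with $T$ in place of $t-t_1$. Let $c_0=1/(8\Lambda)$ and $k(t)=\min\{\ok,\uk+c_0\int_0^tf\}$. For $\Gamma>0$ and $d=c_2T$, to be chosen below, put
\[
k_j(t)=k(t)-\Gamma t-(1-2^{-j})d,\qquad\rho_j=\tfrac12+2^{-j-1},
\]
\[
A_j(t)=\{x\in B_{\rho_j}:w<k_j(t)\},\qquad a_j=\sup_t|A_j(t)| .
\]
Let $\gamma=\min\{1,p(1-s)/n\}$ and fix $b\ge2^{n+sp+1}$ with $b^\gamma\ge2^{p+1}$. We show by induction that $a_j\le|B_1|b^{-j}$, which implies the lemma. This is clear for $j=0$, so assume it up to $j$.

Let $H$ be smooth and nondecreasing, with $H=0$ on $(-\infty,0]$ and $H=1$ on $[2^{-j-2}d,\infty)$. Let $\psi$ be a cutoff function with $\psi=1$ on $B_{\rho_{j+1}}$, support in the closed ball of radius $(\rho_j+\rho_{j+1})/2$, and $|\nabla\psi|\le c2^j$. We apply Lemmas \ref{lem.entropy} and \ref{lem.energy} in $B_{\rho_j}$ with
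\[
\theta(\xi,t)=H(k_j(t)-\xi)\,(2-\Phi(\xi)).
\]
Write $H_x=H(k_j(t)-w_x)$ and $Y(t)=\int H_x\psi_x^p\,dx$. On $A_j(t)$ we have $0\le u\le1$. Hence $H_x\le\theta_x\le2H_x$, and
\[
(\partial_t\Theta)(w_x,t)=(k'-\Gamma)\int_{w_x}^\infty H'(k_j-\xi)(2-\Phi(\xi))\,d\xi\le(2c_0f-\Gamma)H_x .
\]

Since $\theta_y=0$ where $u_y>1$, the first term in Lemma \ref{lem.energy} is at most $-4c_0fY$.

In the second term both $x$ and $y$ lie in $A_j(t)$, and $\theta_y/\theta_x\le(2-u_y)/(2-u_x)$. So the quotient in parentheses is at most $2$, and this term is bounded by
\[
c2^{jp}\iint_{A_j\times A_j}|x-y|^{p-sp-n}\,dx\,dy\le c2^{jp}a_j^{1+\gamma}.
\]

For the third term let $x\in A_j(t)\cap\operatorname{supp}\psi$. If $y\in B_{\rho_i}\setminus B_{\rho_{i+1}}$ with $i<j$ and $u_y<u_x$, then $y\in A_i(t)$, $u_x-u_y\le1$ and $|x-y|\ge2^{-i-4}$. If $y\notin B_1$, then $|x-y|\ge|y|/8$. Thus the third term is at most
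\[
c\Big(\sum_{i<j}2^{i(n+sp)}a_i+1+\sT\Big)Y\le c_1(1+\sT)Y,
\]
with $c_1$ independent of $j$.

We take $\Gamma=c_1(1+\sT)$, or $\Gamma=c_1$ if $2c_0f\ge c_1\sT$. Then the terms containing $Y$ have a nonpositive sum. The integral $\int\Theta\psi^p$ vanishes at the initial time, and $\Theta\ge2^{-j-2}d$ on $A_{j+1}(t)$. Therefore
\[
2^{-j-2}d\,a_{j+1}\le c2^{jp}Ta_j^{1+\gamma}.
\]
By the choice of $b$, this gives $a_{j+1}\le|B_1|b^{-j-1}$ if $c_2$ is a large universal constant.
\end{proof}

For $sp<n$ we shall use the fractional Sobolev--Poincar\'e inequality on balls (see \cite{DPV12}),
\begin{equation}\label{eq.sob}
\|f-(f)_B\|_{L^{np/(n-sp)}(B)}\le c[f]_B .
\end{equation}
The following elementary capacity estimate holds for all $s$ and $p$.

\begin{lemma}\label{lem.cap}
For $\varrho=2^{-I}$ with an integer $I\ge1$, put $W(\varrho)=\sum_{i=0}^I2^{i(n-sp)/(p-1)}$. Then for $f\in W^{s,p}(B_1)$ and $x\in B_{1/2}$,
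\[
|(f)_{B_\varrho(x)}|\le c\|f\|_{L^1(B_1)}+c[f]_{B_1}W(\varrho)^{(p-1)/p}.
\]
\end{lemma}
\begin{proof}
Let $B^i=B_{2^{-i}}(x)$ and $e_i=2^{i(n+sp)}\iint_{B^i\times B^i}|f(y)-f(z)|^p\,dy\,dz$. Two points $y,z$ can both lie in $B^i$ only if $2^i\le2/|y-z|$, so $\sum_{i\ge1}e_i\le c[f]_{B_1}^p$. Also $|(f)_{B^{i+1}}-(f)_{B^i}|\le c2^{i(n-sp)/p}e_i^{1/p}$. Sum over $i$ and apply H\"older's inequality.
\end{proof}

\section{Interior Estimates}\label{sec:3}
All cylinders in this section are contained in the set where the equation holds. We work mostly in the normalized situation
\begin{equation}\label{eq.norm}
0\le u\le1\text{ in }Q_1,\qquad\sT(\dist(u,[0,1]))\le1,\qquad\Phi(\xi)=\xi\text{ for }\xi\ge\tfrac34 .
\end{equation}
Then $w\le1$ in $Q_1$ and $\Phi(0)\le\frac34$. We say that \emph{the oscillation drops} in $Q_r$ if $u\ge\eta$ in $Q_r$ or $u\le1-\eta$ in $Q_r$. Here $\eta\in(0,\frac12)$ is universal; it is the least of the values produced in the proofs below. For $D\ge1$ we define
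\[
\sN(D)=D,\qquad\frac D{\ln(eD)},\qquad D^{1/q},\qquad\ln(eD),\qquad1
\]
in the five cases of \eqref{eq.modulus}, in that order. Our goal is the following statement.

\begin{proposition}\label{prop.drop}
If \eqref{eq.norm} holds and $w\ge-D$ in $Q_1$ with $D\ge1$, then the oscillation drops in $Q_r$ with $r=e^{-c\sN(D)}$.
\end{proposition}

We begin with a bound that holds for all $p$.

\begin{lemma}\label{lem.crude}
If \eqref{eq.norm} holds and $w\ge-D$ in $Q_r$, with $D\ge1$ and $r\le1$, then the oscillation drops in $Q_{e^{-cD}r}$.
\end{lemma}
\begin{proof}
Let $m\le\frac14$, $\tau\le1$, and let $\rho\le r$ satisfy $\rho^{sp}\le m^{p-1}$. At each time, one of the sets $\{u\ge\frac12\}$ and $\{u\le\frac12\}$ fills at least half of $B_\rho$. Suppose that the first one does so for $t$ in a set $E$ containing half of $(-\tau\rho^{sp},-\tau\rho^{sp}/2)$.

Apply Lemma \ref{lem.melt} on $B_\rho\times(-\tau\rho^{sp},0]$ with $a=0$, $\uk=\inf_{Q_\rho}w$, $\Phi(\ok)=m$ and $f=c^{-1}\rho^{-sp}\chi_E$. We get
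\[
w\ge\min\{\ok,\uk+2c_1\tau\}-2C_0m^{p-1}\tau\quad\text{in }B_{\rho/2}\times(-\tau\rho^{sp}/2,0],
\]
where $c_1$ does not depend on $m$ or $\tau$. Fix $m$ with $2C_0m^{p-1}\le c_1$, and then $\tau$ with $2C_0m^{p-1}\tau\le m/2$. Since $\Phi$ is $1$-Lipschitz, there is a universal $\sigma$ such that either $u\ge m/2$ in $Q_{\sigma\rho}$, or $\inf_{Q_{\sigma\rho}}w\ge\inf_{Q_\rho}w+c_1\tau$.

If there is no such $E$, the same argument applies to $(1-u,-w)$. In all cases, either the oscillation drops in $Q_{\sigma\rho}$, or $\osc_{Q_{\sigma\rho}}w\le\osc_{Q_\rho}w-c_1\tau$. Since $\osc_{Q_r}w\le2D$, the second possibility can occur at most $cD$ times in a row.
\end{proof}

To do better we study $u$ near its supremum, where there is no latent heat. We call $v$ an \emph{$h$-solution} in a cylinder if it is the temperature of a weak solution there, $v\ge0$ in the cylinder, and the corresponding function $\Phi$ is the identity on $(-\infty,2h]$. We put
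\[
\cM_l(\rho;t_1,t_2)=\sup_{t_1<t<t_2}\int_{B_\rho}v\wedge l\,dx+\frac1l\int_{t_1}^{t_2}[v\wedge l]_{B_\rho}^p\,dt .
\]

\begin{lemma}\label{lem.mass}
Let $v$ be an $h$-solution in $B_4\times I$ with $\sT(v_-)\le1$. Let $0<l\le h$, $1\le\rho<\rho'\le4$ and $(t_1,t_2]\subset I$.
\begin{enumerate}
\item[(a)] If $p<2$, there is a universal $\vartheta\in(0,1)$ such that
\[
\cM_l(\rho;t_1,t_2)\le c\int_{B_{\rho'}}(v\wedge l)(x,t_2)\,dx+\frac c{(\rho'-\rho)^{n+p}}\int_{t_1}^{t_2}\!\!\int_{B_{\rho'}}(1+v\wedge l)^\vartheta\,dx\,dt .
\]
\item[(b)] Let $t_2-t_1\le1$. If $p\ge2$, assume also that $\int_{t_1}^{t_2}\int_{B_4}v^{p-1}\le A$, and let $c$ depend on $A$. Then
\[
\cM_l(\rho;t_1,t_2)\le c\int_{B_{\rho'}}(v\wedge l)(x,t_2)\,dx+c(\rho'-\rho)^{-c}.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\iota\in(0,1)$ be small. We use Lemmas \ref{lem.entropy} and \ref{lem.energy} in $B_{\rho'}$ with
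\[
\theta(\xi)=\Big(1-\frac\xi{2l}\Big)_+\big(1+(1+\xi_+)^{-\iota}\big),
\]
and with a cutoff $\psi$ that equals $1$ on $B_\rho$, vanishes outside $B_{(\rho+\rho')/2}$, and has $|\nabla\psi|\le c/(\rho'-\rho)$. The enthalpy equals $v$ wherever it is below $2l$. Hence $\theta$ and $\Theta$ may be evaluated at $v$, and
\[
\tfrac12(v\wedge l)\le\Theta(0)-\Theta(v)\le4(v\wedge l).
\]

For $v_x<v_y$ in $B_{\rho'}$ we have $\theta_x-\theta_y\ge(v_y\wedge l-v_x\wedge l)/(2l)$. So the first term in Lemma \ref{lem.energy} is at most $-[v\wedge l]_{B_\rho}^p/(cl)$.

If moreover $\theta_y>0$, then $v_y<2l$. The inequality $1-X^\iota\ge\iota(1-X)$, used with $X=(1+v_x)/(1+v_y)$, gives
\[
\frac{(v_y-v_x)\theta_x}{\theta_x-\theta_y}\le\frac{2(v_y-v_x)}{(1+v_x)^{-\iota}-(1+v_y)^{-\iota}}\le\frac2\iota(1+v_y)(1+v_x)^\iota .
\]
With $V=1+v\wedge l$, the second term is therefore at most $c(\rho'-\rho)^{-p}\mathcal R(t)$, where
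\[
\mathcal R(t)=\iint_{B_{\rho'}\times B_{\rho'}}V_y^{p-1}V_x^{\iota(p-1)}|x-y|^{p-sp-n}\,dx\,dy .
\]
The third term is at most $c(\rho'-\rho)^{-n-sp}\int_{B_{\rho'}}V^{p-1}\le c(\rho'-\rho)^{-n-sp}\mathcal R(t)$. Lemma \ref{lem.entropy}, applied between each $t\in(t_1,t_2)$ and $t_2$, now gives
\begin{equation}\label{eq.mass}
\cM_l(\rho;t_1,t_2)\le c\int_{B_{\rho'}}(v\wedge l)(x,t_2)\,dx+\frac c{(\rho'-\rho)^{n+p}}\int_{t_1}^{t_2}\mathcal R\,dt .
\end{equation}

If $p<2$, we choose $\iota$ with $\vartheta=(1+\iota)(p-1)<1$. Then $\mathcal R\le c\int_{B_{\rho'}}V^\vartheta$ by Young's inequality, which proves (a). If $p\ge2$, we choose $\iota$ so small that $\vartheta=\iota(p-1)<1$ and $|x|^{p-sp-n}\in L^{1/(1-\vartheta)}_{\rm loc}$. H\"older's inequality then gives
\[
\mathcal R\le c\Big(\int_{B_{\rho'}}V\Big)^\vartheta\int_{B_{\rho'}}V^{p-1}.
\]
Under the hypotheses of (b) we thus have $\int\mathcal R\,dt\le c(1+\cM_l(\rho';t_1,t_2))^\vartheta$ in both cases. By Young's inequality, the last term of \eqref{eq.mass} is at most $\frac12\cM_l(\rho';t_1,t_2)+c(\rho'-\rho)^{-c}$. The standard iteration lemma \cite[Lemma 6.1]{Giu03} removes the first summand.
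\end{proof}

\begin{lemma}\label{lem.alt}
Let $p>p_*$. There are universal $\delta,\tau\in(0,1]$ with the following property. If $h\ge1$ and $v$ is an $h$-solution in $B_4\times(-1,0]$ with $\sT(v_-)\le\delta^{p-1}$, then one of the following holds:
\begin{enumerate}
\item[(A)] $v\ge\delta$ in $B_2\times(-\tau/2,0]$;
\item[(B)] there is $E\subset(-1,-\tau/2)$ with $|E|\ge\tau/8$ such that $\int_{B_1}v\wedge h+h^{-1}[v\wedge h]_{B_1}^p\le c$ for $t\in E$.
\end{enumerate}
\end{lemma}
\begin{proof}
Take $\delta=1$ if $p\ge2$; for $p<2$ the number $\delta\le1$ is chosen below. Let $\tau=c_1\delta^{2-p}$. Apply Lemma \ref{lem.melt} on $B_4\times(-\tau,0]$ with
\[
a=\uk=0,\qquad m=\ok=2\delta,\qquad f=8^{-n-sp}\int_{B_4}(v-2\delta)_+^{p-1}dy .
\]
For a small universal $c_1\le\frac14$, the error term is at most $\delta$. So if (A) fails, then $c_0\int_{-\tau}^{-\tau/2}f<2\delta$. It follows that
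\begin{equation}\label{eq.small}
\int_{-\tau}^{-\tau/2}\!\!\int_{B_4}v^{p-1}\,dx\,dt\le c\,\tau\,\delta^{p-1},
\end{equation}
with $c$ independent of $\delta$.

If $p\ge2$, there is $t_2\in(-3\tau/4,-\tau/2)$ with $\int_{B_4}v(x,t_2)\,dx\le c$. Lemma \ref{lem.mass}(b) gives $\cM_h(1;-\tau,t_2)\le c$, and (B) follows from Chebyshev's inequality.

Now let $p_*<p<2$, so that $q>1$. It suffices to find $t_2\in(-\frac34,-\frac12)$ with
\begin{equation}\label{eq.goal}
\int_{B_2}(v\wedge h)(x,t_2)\,dx\le c,
\end{equation}
since then $\cM_h(1;-1,t_2)\le c$ by Lemma \ref{lem.mass}(b). We shall choose universal constants $A$, $L\ge2$, $l_0\ge1$ and $\delta$, in this order. We may assume $h\ge l_0$, as \eqref{eq.goal} is trivial otherwise. Put
\[
l_i=L^il_0,\qquad\rho_i=2+2^{-i},\qquad s_i=-\tfrac12+2^{-i-2},\qquad X_i=\cM_{l_i}(\rho_i;-1,s_i).
\]
We claim that $X_i\le A^{i+1}$ as long as $l_i\le h$.

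By \eqref{eq.small} there is a time in $(-\frac14,0)$ at which $\int_{B_4}v\wedge l_0\le cl_0^{2-p}\delta^{p-1}\le1$, if $\delta$ is small. Lemma \ref{lem.mass}(b) then gives $X_0\le A$ for large $A$.

Assume $X_i\le A^{i+1}$, and let $\lambda=n/(n-sp)$. Since $p<2$ and $l_i\ge1$, we have $(\int_{B_{\rho_i}}v\wedge l_i)^p\le cl_i\int_{B_{\rho_i}}v\wedge l_i$. So \eqref{eq.sob} yields
\[
\int_{-1}^{s_i}|\{v\ge l_i\}\cap B_{\rho_i}|^{1/\lambda}\,dt\le cX_il_i^{1-p}.
\]
Therefore, for $t\in(-1,s_i)$ outside a set $Z_i$ with $|Z_i|\le2^{-i-4}$,
\begin{equation}\label{eq.cascade}
l_{i+1}|\{v\ge l_i\}\cap B_{\rho_i}|\le cL(2^iA^{i+1})^\lambda l_i^{1-q}\le2^{-i}.
\end{equation}
The last inequality holds if $L^{q-1}\ge2(2A)^\lambda$ and $l_0$ is large. Choose a time in $(s_{i+1},s_i)\setminus Z_i$. At that time $\int_{B_{\rho_i}}v\wedge l_{i+1}\le A^{i+1}+1$. If $l_{i+1}\le h$, Lemma \ref{lem.mass}(b) gives $X_{i+1}\le cA^{i+1}+c2^{ci}\le A^{i+2}$, provided $A$ is large. This proves the claim.

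Finally $|\bigcup_iZ_i|\le\frac18$, and $v\wedge h\le v\wedge l_0+\sum_{l_i\le h}l_{i+1}\chi_{\{v\ge l_i\}}$. By \eqref{eq.cascade}, any $t_2\in(-\frac34,-\frac12)\setminus\bigcup_iZ_i$ satisfies \eqref{eq.goal}.
\end{proof}

For $p=p_*$ we have $n-sp=n(p-1)$, and we gain a logarithm by spreading the cutoff over many scales.

\begin{lemma}\label{lem.altcrit}
Let $p=p_*$. There are universal $b\in(0,1)$ and $\bar c,J_0\ge1$ with the following property. Let $J\ge J_0$ be an integer, $T=bJ$, $R=2^{4J}$ and $\delta=2^{-\bar cJ}$. If $v$ is a $1$-solution in $B_R\times(-T,0]$ with $\sT(v_-)\le\delta$, then one of the following holds:
\begin{enumerate}
\item[(A)] $v\ge\delta$ in $Q_\delta$;
\item[(B)] there is $E\subset(-T,-T/2)$ with $|E|\ge T/4$ such that $|\{v\ge1\}\cap B_{2^J}|\le\frac12|B_1|$ for $t\in E$.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose first that $\int_{B_R}v\wedge1\ge1$ for a.e.\ $t\in(-T/2,0)$. Let $m^{p-1}=c_1R^{-n-sp}$. For small $c_1$ we have $\int_{B_R}(v-m)_+^{p-1}\ge\frac12$ at these times. Apply Lemma \ref{lem.melt} on $B_R\times(-\tau,0]$ with $\tau=c_2m^{2-p}$, $a=\uk=0$, $\ok=m$ and $f=\frac12(2R)^{-n-sp}$. If $\bar c$ is large and $c_2$ is small, the error term is at most $m/2$. If $c_1$ is then small, $c_0f\tau/2\ge m$. Hence $v\ge m/2$ in $B_{R/2}\times(-\tau/2,0]$, and (A) holds for large $\bar c$.

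Otherwise there is $t_2\in(-T/2,0)$ with $\int_{B_R}(v\wedge1)(x,t_2)\,dx\le1$. For $i\le4J$ put
\[
\cM^i=\cM_1(2^i;-T,t_2),\qquad\mu_i=1+\sup_{-T<t<t_2}\int_{B_{2^i}}v\wedge1,\qquad X_i(t)=2^{in}\big((v\wedge1)^\vartheta\big)_{B_{2^i}}^{1/\vartheta}.
\]
Let $Y\ge1/(4J)$. Rescale by \eqref{eq.scale} with $\rho=2^{i-2}$ and $\kappa=2^{-in}Y$. If $\bar c$ is large, the rescaled tail is at most $1$. Lemma \ref{lem.mass}(a), with radii $2$ and $4$ and with $l=h=1/\kappa$, becomes
\begin{equation}\label{eq.crit}
\cM^{i-1}\le c+cY^{p-1}\int_{-T}^{t_2}\big(1+X_i(t)/Y\big)\,dt .
\end{equation}

Fix $0<\gamma<n(1-\vartheta)/\vartheta$. By H\"older's inequality, $X_i\le c\int_{B_{2^i}}(v\wedge1)(2^{-i}|y|)^\gamma\,dy$. Hence $\sum_{i\le j'}X_i\le c\mu_{j'}$. Given $j<j'\le4J$, take $Y=\mu_{j'}/(j'-j)$. Some $i\in(j,j']$ then satisfies $\int X_i\,dt\le cTY$. So \eqref{eq.crit} and Young's inequality give, for every $\lambda>0$,
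\[
\mu_j\le1+\cM^j\le c+cT\Big(\frac{\mu_{j'}}{j'-j}\Big)^{p-1}\le c+\lambda\mu_{j'}+c(\lambda)\big(T(j'-j)^{1-p}\big)^{\frac1{2-p}} .
\]
Starting from $j=J$, apply this $J$ times with the gaps $j'-j=\lceil2^{-i}J\rceil$, $i=0,\dots,J-1$. These gaps add up to at most $3J$, and $\mu_{4J}\le c2^{4nJ}$. For a small universal $\lambda$ we obtain
\[
\cM^J\le c+c\,(TJ^{1-p})^{\frac1{2-p}}=c+c\,b^{\frac{p-1}{2-p}}\,T .
\]

Given $c_3\in(0,1)$, we thus have $\cM^J\le c_3T$ if $b$ is small and $J_0$ is large. Then $[v\wedge1]_{B_{2^J}}^p\le4c_3$ on a set $E\subset(-T,-T/2)$ with $|E|\ge T/4$. Also $(v\wedge1)_{B_{2^J}}\le cT2^{-nJ}\le\frac12$. For small $c_3$, (B) follows from \eqref{eq.sob}.
\end{proof}

\subsection{Oscillation estimate of solutions}
We now run these alternatives through many scales.

\begin{lemma}\label{lem.round}
Let $p\ge p_*$. Assume \eqref{eq.norm} and $w\ge-D$ in $Q_r$, with $D\ge1$ and $r\le1$. Put $N=\sN(D)$. Then in $Q_{e^{-cN}r}$ either the oscillation drops or $w\ge-cN^{(p-2)_+}$.
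\end{lemma}
\begin{proof}[Proof for $p>p_*$]
Let $\varrho$ be the largest dyadic number not exceeding $c_1D^{-1/n}$, and put
\[
h=\lceil c_2W(\varrho)\rceil,\qquad\kappa=\frac1{16h}.
\]
The universal constants $c_1\le\frac12$ and $c_2\ge1$ are fixed below. Then $h$ is comparable to $N$, and
\begin{equation}\label{eq.h}
h^{p-1}\varrho^{-sp}\ge\varrho^{-n}\ge c_1^{-n}D .
\end{equation}
Let $\delta,\tau$ be as in Lemma \ref{lem.alt}. Put $\rho_j=\sigma^j\rho_0$ and $\mathcal Q_j=Q_{\rho_j}[\kappa]$, where $\sigma\le\frac12$ is chosen below. We take $\rho_0=\kappa^cr$ with $c$ so large that $\mathcal Q_0\subset Q_r$ and $\rho_0^{sp}\le(\delta\kappa)^{p-1}$.

For $j\le2h$ we construct numbers $M_j$ and $k_j$ such that
\[
u\le M_j\quad\text{and}\quad w\ge k_j\quad\text{in }\mathcal Q_j,\qquad M_0=1,\quad k_0=-D,\quad M_{j+1}\in\{M_j,M_j-\delta\kappa\}.
\]
Note that $M_j\ge\frac78$. Suppose that the numbers are known up to $j$. During the time interval of $\mathcal Q_j$, we have $u-M_j\le(j-i)\delta\kappa$ in $B_{\rho_i}$ for $i\le j$, and $u-M_j\le(u-1)_++j\delta\kappa$ everywhere. Summing over annuli,
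\[
\sT((u-M_j)_+)\le c+c(\delta\kappa)^{p-1}\rho_j^{-sp}\sum_{i\ge1}i^{p-1}2^{-(i-1)sp}\le c(\delta\kappa)^{p-1}\rho_j^{-sp}.
\]
So for $\rho=c_3\rho_j$, with a small universal $c_3\le\frac14$, the function
\[
v(x,t)=\kappa^{-1}\big(M_j-u(\rho x,\kappa^{2-p}\rho^{sp}t)\big)
\]
satisfies $\sT(v_-)\le\delta^{p-1}$. It is an $h$-solution in $B_4\times(-1,0]$, because $M_j-2h\kappa\ge\frac34$. Fix $\sigma$ so that $\mathcal Q_{j+1}\subset B_{\rho/4}\times(-\tau\kappa^{2-p}\rho^{sp}/2,0]$, and apply Lemma \ref{lem.alt}.

In case (A) we take $M_{j+1}=M_j-\delta\kappa$ and $k_{j+1}=k_j$.

In case (B), Lemma \ref{lem.cap} shows that for $t\in E$ and $x\in B_{1/2}$
\[
(v\wedge h)_{B_\varrho(x)}\le c+ch^{1/p}W(\varrho)^{(p-1)/p}\le h/2,
\]
once $c_2$ is large. Hence $v<h$ on at least half of $B_\varrho(x)$. In the original variables, let $x\in B_{\rho/2}$ and $t\in E'=\kappa^{2-p}\rho^{sp}E$. Then $u\ge\frac{13}{16}$ on at least half of $B_{\varrho\rho}(x)$. Apply Lemma \ref{lem.melt} on $B_{\rho/2}\times(-\kappa^{2-p}\rho^{sp},0]$ with
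\[
a=0,\qquad m=\tfrac34,\qquad\uk=k_j,\qquad\ok=0,\qquad f=c^{-1}(\varrho\rho)^{-sp}\chi_{E'} .
\]
With universal $c_4,c_5$ independent of $c_1$ and $c_2$, we get
\[
w\ge\min\{0,\ k_j+2c_4h^{p-2}\varrho^{-sp}\}-c_5h^{p-2}\quad\text{in }\mathcal Q_{j+1}.
\]
Choose $c_1$ so small that $c_4\varrho^{-sp}\ge c_5$ and $c_4c_1^{-n}\ge1$. We may then take $M_{j+1}=M_j$ and
\[
k_{j+1}=\min\{-c_5h^{p-2},\ k_j+c_4h^{p-2}\varrho^{-sp}\}.
\]

One of the two cases occurs in at least $h$ of the $2h$ steps. If it is (A), then $u\le1-\delta/16$ in $\mathcal Q_{2h}$. If it is (B), then $w\ge-c_5h^{p-2}$ in $\mathcal Q_{2h}$, by \eqref{eq.h}. Finally, $\mathcal Q_{2h}\supset Q_{e^{-cN}r}$.
\end{proof}

\begin{proof}[Proof for $p=p_*$]
There is nothing to prove if $D$ is below a universal constant. Use the notation of Lemma \ref{lem.altcrit} with $J=\lfloor\log_2D/(2\bar c)\rfloor\ge J_0$, so that $\delta\ge D^{-1/2}$. Write $I_\rho=(-16^{p-2}T\rho^{sp},0]$. Call a triple $(M,k,\rho)$ with $M\in[\frac78,1]$ \emph{valid} if the following hold:
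\begin{itemize}
\item $B_{R\rho}\times I_\rho\subset Q_r$, and $u\le M$ in this cylinder;
\item $w\ge k$ in $B_{2^{J-1}\rho}\times I_\rho$;
\item the function $v=16(M-u(\rho x,16^{p-2}\rho^{sp}t))$ satisfies $\sT(v_-)\le\delta$.
\end{itemize}
The triple $(1,-D,\delta^cr)$ is valid for large $c$. Given a valid triple with $M>\frac{15}{16}$, we apply Lemma \ref{lem.altcrit} to the $1$-solution $v$.

In case (A), $u\le M'=M-\delta/16$ in $Q_{\delta\rho}[\frac1{16}]$. Therefore $\sT((u-M')_+)\le c(\delta\rho)^{-sp}$, and $(M',k,\delta^c\rho)$ is valid for large $c$.

In case (B), at the times corresponding to $E$ we have $u\ge\frac{13}{16}$ on half of $B_\rho(x)$, for each $x\in B_{2^{J-1}\rho}$. Lemma \ref{lem.melt}, with $a=0$, $m=\frac34$, $\uk=k$ and $\ok=0$, gives
\[
w\ge\min\{0,k+2c_1T\}-cT2^{-Jsp}
\]
in $B_{2^{J-2}\rho}$ during the upper half of $I_\rho$. For large $J$ we have $cT2^{-Jsp}\le1\le c_1T$. So $(M,\min\{-1,k+c_1T\},\sigma\rho)$ is valid for a universal $\sigma$.

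We stop when $M\le\frac{15}{16}$ or $k=-1$. By then case (A) has occurred at most $2D^{1/2}$ times, and case (B) at most $cD/J$ times. The final radius therefore satisfies $\ln(r/\rho)\le c(JD^{1/2}+D/J)\le cN$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop.drop}]
For $p<p_*$ this is Lemma \ref{lem.crude}. For $p\ge p_*$, put $D_0=D$, $N_i=\sN(D_i)$ and $D_{i+1}=cN_i^{(p-2)_+}$, and apply Lemma \ref{lem.round} repeatedly. If $p\le3$, then $D_1\le cN_0$. If $p>3$, then $\sN(D)\le cD^{1/(p-1)}$, so that $N_{i+1}\le cN_i^{(p-2)/(p-1)}$. Thus $D_i\le cN_0$ after a number of steps depending only on $p$.

In both cases we reach a cylinder of radius $e^{-cN_0}$ in which either the oscillation has dropped or $w\ge-cN_0$. In the latter event we conclude by Lemma \ref{lem.crude}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.int}]
Let $z_0=0$, $b=1/(1-\eta)$ and $\omega_j=b^{-j}\omega_0$. Put $R_0=R$ and $R_{j+1}=e^{-c_1\sN(b^j)}R_j$. For large $c_1$ the cylinders $\mathcal Q_j=Q_{R_j}[\omega_j]$ are nested. We claim that, up to and including the first index with $\omega_j<4\epsilon$, there are intervals $I_j$ of length $\omega_j$ such that
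\begin{equation}\label{eq.ind}
u\in I_j\text{ in }\mathcal Q_j,\qquad R_j^{sp}\,\sT(\dist(u,I_j))\le\omega_j^{p-1}.
\end{equation}
For $j=0$ take $I_0=[-\omega_0/2,\omega_0/2]$.

Suppose that \eqref{eq.ind} holds with $I_j=[a,a+\omega_j]$ and $\omega_j\ge4\epsilon$. Replacing $(u,w)$ by $(-u,1-w)$ if necessary, we may assume $a+\omega_j/2\ge0$. Then $a+\frac34\omega_j\ge\epsilon$. Rescale $(u-a,w-1-a)$ by \eqref{eq.scale} with $\kappa=\omega_j$ and $\rho=R_j$. The resulting pair satisfies \eqref{eq.norm}, and its enthalpy is at least $-1/\omega_j\ge-b^j$.

Proposition \ref{prop.drop} provides an interval $I_{j+1}\subset I_j$ of length $\omega_{j+1}$ such that $u\in I_{j+1}$ in $Q_{r_j}[\omega_j]$, where $r_j=e^{-c\sN(b^j)}R_j$. Outside $B_{r_j}$ we have $\dist(u,I_{j+1})\le\dist(u,I_j)+\omega_j$. Hence $\sT(\dist(u,I_{j+1}))\le c\,\omega_j^{p-1}r_j^{-sp}$. So \eqref{eq.ind} holds for $j+1$ if $c_1$ is large.

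Consequently $\osc_{\mathcal Q_j}u\le\max\{\omega_j,4\epsilon\}$ for all $j$. We have $Q_r[\omega_0]\subset\mathcal Q_j$ as soon as $\ln(R/r)\ge c\sum_{i<j}\sN(b^i)$. This sum is at most $c\sN(b^j)$ if $sp<n$, at most $cj^2$ if $sp=n$, and equal to $j$ if $sp>n$. The largest $j$ allowed by this condition satisfies $b^{-j}\le c\,\bom(r/R)$, for a universal $\alpha$. The theorem follows.
\end{proof}

\section{Estimates on the Lateral Boundary}\label{sec:4}
In this section constants may also depend on $\alpha_0$. The complement of $\Omega$ supplies heat at all times. On a sufficiently long cylinder, the latent heat can therefore be exhausted within a bounded number of scales.

\begin{lemma}\label{lem.lat}
Let $0\in\partial\Omega$, and suppose that $|B_\rho\setminus\Omega|\ge\alpha_0|B_\rho|$ for $\rho\le1$. Let $\Phi^{-1}$ be the identity plus a jump from $0$ to $\nu>0$ at some point $z\in\R$. Put $I=(-1-\nu,0]$. Let $(u,w)$ be a weak solution in $(B_1\cap\Omega)\times I$ with
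\[
u\ge0\text{ in }B_1\times I,\qquad u\ge1\text{ in }(B_1\setminus\Omega)\times I,\qquad\sT(u_-)\le1 .
\]
Then $u\ge m/2$ in $B_{\rho_1/8}\times(-\frac{1+\nu}2,0]$, where $m,\rho_1\in(0,\frac14]$ do not depend on $\nu$ or $z$.
\end{lemma}
\begin{proof}
Let $\rho_1^{sp}\le m^{p-1}$ and $\rho\le\rho_1$. Suppose that $u\ge a$ and $w\ge\uk$ in $B_\rho\times(-S,0]$, where $S\le1+\nu$. Let $\ok\ge\uk$ satisfy $0\le a\le\Phi(\ok)\le m$.

The level $\ok$ is admissible, and by the density condition we may take $f=c^{-1}\rho^{-sp}$ in Lemma \ref{lem.melt}. Also $\sT((a-u)_+)\le cm^{p-1}\rho^{-sp}\le f/C_0$ for small $m$. Apply the last assertion of that lemma on all time intervals of length at most $2S'$, where $S'=(\ok-\uk)/(c_0f)$. For the number called $m$ there, take values decreasing to $\Phi(\ok)-a$. We obtain
\begin{equation}\label{eq.sweep}
w\ge\ok-c\,(\Phi(\ok)-a)^{p-1}(\ok-\uk)\quad\text{in }B_{\rho/2}\times(-S+S',0].
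\end{equation}
Fix $m$ so that $cm^{p-1}\le\frac14$ in \eqref{eq.sweep}. We use \eqref{eq.sweep} at most three times, starting from $\rho=\rho_1$ and $S=1+\nu$. Each time $S'\le c(1+\nu)\rho_1^{sp}$, and this is at most $(1+\nu)/6$ for small $\rho_1$.

Suppose first that $z<0$, or $z\ge m$, or $\nu\le m$. Then there is $\ok$ with $\Phi(\ok)=m$ and $w\ge\ok-2m$. Now \eqref{eq.sweep} with $a=0$ gives $w\ge\ok-m/2$, and hence $u\ge m/2$.

It remains to treat $0\le z<m<\nu$. First take $a=\uk=0$ and $\ok=z+\nu$. This gives $w\ge\frac34(z+\nu)\ge z$, so $u\ge z$. Next take $a=z$ with the same $\uk$ and $\ok$. The error term vanishes, so $w\ge z+\nu$. Finally take $a=0$, $\uk=z+\nu$ and $\ok=m+\nu$, which gives $u\ge m/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.lat}]
Let $z_0=0$ and $g_-=\inf_\Sigma g$. Put $\omega_j=2M(1-m/2)^j$, $R_j=\sigma^jR_0$ and
\[
\mathcal Q_j=B_{R_j}\times\big(-(1+1/\omega_j)\,\omega_j^{2-p}R_j^{sp},0\big].
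\]
Here $R_0=R/c(M)$ is chosen so that $\mathcal Q_0\subset Q_R$. We claim that
\[
u\ge g_--\omega_j\text{ in }\mathcal Q_j,\qquad R_j^{sp}\,\sT((g_--\omega_j-u)_+)\le\omega_j^{p-1}.
\]
This holds for $j=0$. If it holds for $j$, rescale $u-g_-+\omega_j$ by \eqref{eq.scale} with $\kappa=\omega_j$ and $\rho=R_j$, and apply Lemma \ref{lem.lat} with $\nu=1/\omega_j$. We get $u\ge g_--\omega_{j+1}$ in $B_{\rho_1R_j/8}$ during the upper half of the time interval of $\mathcal Q_j$. It follows that $\sT((g_--\omega_{j+1}-u)_+)\le c\,\omega_j^{p-1}R_j^{-sp}$. So the claim holds for $j+1$ if $\sigma=\sigma(n,s,p,\Lambda,\alpha_0)$ is small.

Since $(1+1/\omega_j)\omega_j^{2-p}\ge(2M)^{1-p}$, the cylinder $\mathcal Q_j$ contains $Q_{R_j/c(M)}$. Hence $u\ge g_--c(r/R)^\alpha$ in $Q_r$, where $\sigma^\alpha=1-m/2$. The same argument for $-u$ completes the proof.
\end{proof}

\section{Estimates on the Initial Boundary}\label{sec:5}
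\begin{proof}[Proof of Theorem \ref{thm.ini}]
Let $x_0=0$. Every $k$ with $\Phi(k)<\inf_Qg$ is admissible and satisfies $w_0\ge k$. Apply Lemma \ref{lem.melt} with $a=-M$, $m=2M$, $\uk=\ok=k$ and $f=0$. This gives $w\ge k-cM^{p-1}R^{-sp}t$ in $B_{R/2}$. Since $\Phi$ is $1$-Lipschitz, it follows that $u\ge\inf_Qg-cM^{p-1}R^{-sp}t$ there. The upper bound is obtained in the same way from $-u$.
\end{proof}

\section{Continuity up to the boundary}\label{sec:6}
\begin{proof}[Proof of Theorem \ref{thm.glob}]
All tails of $u$ are bounded by $cM$. By enlarging $c$ we may assume that $d$ is small. Let $z_1\in\overline\Omega\times(0,T]$. We estimate the oscillation of $u$ on $Q_{2d}(z_1)\cap\{t>0\}$, distinguishing three cases.
\begin{enumerate}
\item If $t_1\le d^{sp/4}$, use Theorem \ref{thm.ini} at $x_1$ with $R=d^{1/8}$ and $r=d^{1/4}$.
\item If $t_1>d^{sp/4}$ and $|x_1-x_0|\le d^{1/2}$ for some $x_0\in\partial\Omega$, use Theorem \ref{thm.lat} at $(x_0,t_1)$ with $R=d^{1/4}$ and $r=2d^{1/2}$.
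\item Otherwise use Theorem \ref{thm.int} at $z_1$ with $\omega_0=c(1+M)$, $R=d^{1/2}$ and $r=c(M)d$.
\end{enumerate}
The oscillation is at most $cd^{\alpha'}+\omega_g(3d^{1/8})$ in the first two cases, for some $\alpha'>0$, and at most $c\,\bom(d^{1/2})$ in the third. After decreasing $\alpha$, both $d^{\alpha'}$ and $\bom(d^{1/2})$ are bounded by $c\,\bom(d)$. These estimates give a continuous representative of $u$ with the stated modulus.
\end{proof}

\section{Optimality of the interior estimate}\label{sec:7}
Let $K\equiv1$, $\epsilon=0$ and $sp\le n$. We build a solution with a core of ice that shrinks through $N$ dyadic scales and spends the latent heat $1/N$ on each of them. A barrier then shows that the surrounding water stays warm. Fix a large integer $N$ and $\omega\in(0,1]$, and put
\[
t_j=-2^{-jsp},\qquad r_0^{sp}=C_0N\omega^{p-1},\qquad r_j=2^{-j}r_0,\qquad\Omega=B_{2+2r_0},
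\]
with $C_0$ from Lemma \ref{lem.melt}.

\begin{lemma}\label{lem.core}
There is a weak solution in $\Omega\times(-1,t_N]$ with $0\le u\le\omega$ and $\partial_tu\in L^2$, such that $u=\omega$ outside $\Omega$ and $u(\cdot,-1)=\omega$ outside $B_{2r_0}$. For $t\in(t_j,t_{j+1})$ it satisfies
\[
u=0\text{ in }B_{r_{j+1}},\qquad\partial_tu+\cL u=0\text{ weakly in }\Omega\setminus B_{r_j}.
\]
\end{lemma}
\begin{proof}
Let $X$ be the set of $u$ such that $u-\omega\in W^{s,p}(\R^n)\cap L^2(\R^n)$ vanishes outside $\Omega$. Let $u(\cdot,t_0)$ be smooth, with values in $[0,\omega]$, equal to $0$ in $B_{r_0}$ and to $\omega$ outside $B_{2r_0}$. Suppose that $u(\cdot,t_j)\in X$ has been constructed, with values in $[0,\omega]$ and vanishing in $B_{r_j}$. We solve the Stefan problem on $(t_j,t_{j+1})$ with the initial enthalpy
\[
w^0=1+u(\cdot,t_j)-N^{-1}\chi_{B_{r_j}}.
\]

For existence we use the implicit Euler scheme with step $\tau$. Let $\mathcal F(u)=\frac1{2p}[u]_{\R^n}^p$ and $u^0=u(\cdot,t_j)$. Let $u^{i+1}$ minimize $\tau\mathcal F(u)+\int_\Omega(\frac12u^2+u_+-w^iu)$ over $X$. Then $w^{i+1}-w^i+\tau\cL u^{i+1}=0$ for some $w^{i+1}\in u^{i+1}+\beta(u^{i+1})$. By truncation, $0\le w^i\le1+\omega$ implies $0\le u^{i+1}\le\omega$, and so $0\le w^{i+1}\le1+\omega$. Testing with $u^{i+1}-u^i$ gives
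\[
\tau^{-1}\|u^{i+1}-u^i\|_{L^2}^2+\mathcal F(u^{i+1})\le\mathcal F(u^i).
\]
Along a sequence $\tau\to0$, the temperatures therefore converge almost everywhere, the fluxes $J_p(u_x-u_y)$ converge weakly in $L^{p'}(d\mu\,dt)$, and the enthalpies converge weakly$^*$. The limit is a weak solution with initial datum $w^0$. It satisfies $0\le u\le\omega$, $\partial_tu\in L^2$ and $u(\cdot,t_{j+1})\in X$.

Write $w=1+u-e_j$, so that $e_j=(1-w)_+$. Since $u\ge0$ in $\R^n$, inequality \eqref{eq.kato} with $k=1$ shows that $\partial_te_j\le0$, including across the initial time. Hence $0\le e_j\le N^{-1}\chi_{B_{r_j}}$, and $u$ solves $\partial_tu+\cL u=0$ outside $B_{r_j}$.

Next apply Lemma \ref{lem.melt} to $(-u,-w)$ in $B_{r_j}$, with $a=-\omega$, $m=\omega$, $\uk=\ok=N^{-1}-1$ and $f=0$. It gives
\[
w\le1-N^{-1}+C_0\omega^{p-1}r_j^{-sp}|t_j|=1\quad\text{in }B_{r_{j+1}}.
\]
So $u=0$ in $B_{r_{j+1}}$, and the construction can be continued.

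It remains to glue the pieces together. For $t\in[t_j,t_{j+1}]$ put
\[
e(t)=e_j(t)-e_j(t_{j+1})+\sum_{j<i<N}\big(e_i(t_i)-e_i(t_{i+1})\big).
\]
This function has no jumps at the times $t_j$, and it differs from $e_j$ by a function of $x$ alone. Each of the at most $N$ differences lies in $[0,1/N]$, so $0\le e\le1$. The first difference vanishes where $u(\cdot,t)>0$. The others vanish outside $B_{r_{j+1}}$, and $u=0$ in that ball. Thus $1+u-e\in u+\beta(u)$, and $(u,1+u-e)$ is a weak solution on $(-1,t_N]$.
\end{proof}

Let $\varrho(t)=4r_0|t|^{1/(sp)}$, so that $\varrho(t)\ge2r_j$ on $[t_j,t_{j+1}]$. Let $\cL_\lambda$ denote $\cL$ with the integration restricted to $|x-y|>\lambda$. We call $\underline u$ a \emph{barrier} if $0\le\underline u\le\omega$, it is Lipschitz near $\overline\Omega\times[-1,t_N]$, it vanishes for $|x|\le\varrho(t)$, and
\begin{equation}\label{eq.barrier}
\partial_t\underline u+\cL_\lambda\underline u\le o(1)\quad\text{as }\lambda\to0,\text{ uniformly on }\{x\in\Omega,\ \underline u>0\}.
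\end{equation}
Every barrier satisfies $\underline u\le u$. Indeed, $(\underline u-u)_+$ vanishes at $t=-1$, outside $\Omega$, and in $B_{r_j}$ for $t\in(t_j,t_{j+1})$. Testing \eqref{eq.barrier} and the equation for $u$ with it, and using the monotonicity of $J_p$, we get $\frac d{dt}\int(\underline u-u)_+^2\le0$.

Our barriers are built from the fundamental solution \cite{BMS16,DQ23}. Let $\gamma=(n-sp)/(p-1)$, and put $\Psi(x)=|x|^{-\gamma}$ if $sp<n$ and $\Psi(x)=\ln|x|$ if $sp=n$. Then
\begin{equation}\label{eq.fund}
\cL_\lambda\Psi\to0\quad\text{locally uniformly in }\R^n\setminus\{0\}.
\end{equation}
To check this, it suffices by homogeneity to take $|x|=1$. The inversion $y\mapsto y/|y|^2$ reverses the sign of $J_p(\Psi_x-\Psi_y)|x-y|^{-n-sp}dy$. It changes the set $\{|x-y|>\lambda\}$ by a set of measure $O(\lambda^{n+1})$, on which the integrand is $O(\lambda^{p-1-n-sp})$. Hence $\cL_\lambda\Psi(x)=O(\lambda^{p-sp})$.

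We shall also use that $A^{p-1}-B^{p-1}\ge c^{-1}A^{p-2}(A-B)$ for $0<B<A$.

\begin{proof}[Proof of Theorem \ref{thm.sharp} for $sp<n$]
Put $\Gamma=(\varrho(t)/|x|)^\gamma$ and
\[
\underline u=\omega\Big(1-\frac{\ln|t|}{4\ln|t_N|}-G(\Gamma)\Big)_+,\qquad
G(\Gamma)=\begin{cases}\Gamma+N^{-\iota}\Gamma^{1-\iota}&\text{if }q>1,\\ \Gamma^{1-\iota}&\text{if }q\le1.\end{cases}
\]
Here $\iota=\min\{\frac12,|q-1|\}$ if $q\ne1$, and $\iota=1/\ln N$ if $q=1$. The function $G$ is increasing and concave, with $G(1)\ge1$. At a point where $\underline u>0$ we therefore have $\Gamma<1$, and
\[
\partial_t\underline u=\frac\omega{|t|}\Big(\frac\gamma{sp}\Gamma G'(\Gamma)-\frac1{4sp\,N\ln2}\Big).
\]

At such a point $x$, concavity gives
\[
\underline u_x-\underline u_y\le\omega\big(G(\Gamma_y)-G(\Gamma_x)\big)\le\omega G'(\Gamma_x)(\Gamma_y-\Gamma_x)\quad\text{for all }y.
\]
On the annulus $\{2\Gamma_x\le\Gamma_y\le3\Gamma_x\}$, the second inequality has a defect of at least $\omega\Gamma_x^2|G''(\Gamma_x)|/c$. This annulus has measure comparable to $|x|^n$ and lies at distance comparable to $|x|$ from $x$. Using \eqref{eq.fund}, we obtain
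\[
\cL_\lambda\underline u\le-\frac{\omega^{p-1}(\Gamma G')^{p-2}\Gamma^2|G''|}{c|x|^{sp}}+o(1).
\]
Now $|x|^{sp}=4^{sp}C_0N\omega^{p-1}|t|\,\Gamma^{-sp/\gamma}$ and $p-1+sp/\gamma=q$. Hence there is $c_1=c_1(n,s,p)>0$ such that \eqref{eq.barrier} holds, provided that for each $\Gamma\in(0,1)$
\begin{equation}\label{eq.cond}
\text{either}\quad\Gamma G'\le\frac{c_1}N\qquad\text{or}\qquad\omega N\le c_1(G')^{p-3}\Gamma^q|G''| .
\end{equation}
We check this in each case.
\begin{itemize}
\item Let $q>1$. The first inequality holds for $\Gamma\le c_2/N$, with $c_2$ small. For larger $\Gamma$ we have $1\le G'\le c$ and $\Gamma^q|G''|\ge N^{-\iota}\Gamma^{q-1-\iota}/c\ge N^{1-q}/c$. So $\omega=N^{-q}/c$ is allowed.
\item Let $q<1$. Then $(G')^{p-3}\Gamma^q|G''|\ge\Gamma^{\iota(2-p)+q-1}/c\ge1/c$. So $\omega=1/(cN)$ is allowed.
\item Let $q=1$. The first inequality holds for $\Gamma\le N^{-4}$. For larger $\Gamma$ we have $(G')^{p-3}\Gamma|G''|\ge\iota\,\Gamma^{\iota(2-p)}/c\ge1/(c\ln N)$. So $\omega=1/(cN\ln N)$ is allowed.
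\end{itemize}
Thus $\underline u$ is a barrier for $\omega=\bom(2^{-N})/c$. Moreover $\underline u\ge\omega/2$ for $|x|\ge c\varrho(t)$.

For $t\in(t_{N-1},t_N)$ we have $u=0$ in $B_{r_N}$, and $u\ge\omega/2$ for $|x|\ge cr_02^{-N}$. Since $r_0^{sp}\le C_0N$, the oscillation of $u$ on $Q_r(0,t_N)$ is at least $\omega/2$ whenever $r\ge2^{-N/2}$ and $N$ is large. Given a small $r$, take the least such $N$ and translate $t_N$ to $0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.sharp} for $sp=n$]
Now $p>2$. Let $\ell=c_1\sqrt N$, $\omega=e^{-\ell}$ and $\iota=4n\ln3/\ell$, so that $3^{n/\iota}=\omega^{-1/4}$. For large $N$ we have $\omega^{p-1}\le r_0^n\le1$. Hence $\Omega\subset B_4$ and $r_0^\iota\ge1/c$. Put
\[
A(t)=\tfrac12\omega r_0^\iota|t|^{2\iota/n},\qquad Z=(|x|/\varrho(t))^\iota,\qquad U=A(Z-1),\qquad\underline u=U_+\chi_{B_8}.
\]
Since $AZ\le\frac12\omega(|x|/4)^\iota$, we have $0\le\underline u\le\omega$. Also $A\ge\omega2^{-2\iota N}/c$ on $[-1,t_N]$. We fix $c_1$ so large that this gives $A\ge\omega^{1+1/(4p)}/c$.

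Let $x\in\Omega$ with $\underline u>0$, so that $Z>1$. Then $\partial_t\underline u=\frac{\iota A}{n|t|}(2-Z)$. With $\Delta=\ln|y|-\ln|x|$ we have
\[
U_x-U_y=AZ_x(1-e^{\iota\Delta})\le-AZ_x\iota\Delta .
\]
The defect in this inequality is at least $AZ_x\iota^2/2$ where $1\le\Delta\le2$. So \eqref{eq.fund} gives
\[
\cL_\lambda U\le-c^{-1}A^{p-1}\iota^p|x|^{-n}+o(1).
\]
Passing from $U$ to $\underline u$ increases the integrand only for $|y|\ge8$. For large $N$, the total increase is at most
\[
c(A\varrho^{-\iota})^{p-1}\le c\,\omega^{p-2}\frac A{|t|}\le\frac{\iota A}{n|t|}.
\]
Hence
\[
\partial_t\underline u+\cL_\lambda\underline u\le\frac{\iota A}{n|t|}(3-Z)-\frac{A^{p-1}\iota^p}{c|x|^n}+o(1).
\]

If $Z\ge3$, the right-hand side is at most $o(1)$. If $Z\le3$, then $|x|^n\le c\,\omega^{-1/4}N\omega^{p-1}|t|$, and the same conclusion holds provided that
\[
(A/\omega)^{p-2}\iota^{p-1}\ge cN\omega^{3/4}.
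\]
The left-hand side is at least $\omega^{1/4}\ell^{1-p}/c$, so this is true for large $N$. Thus $\underline u$ is a barrier.

For $t\in(t_{N-1},t_N)$ we have $u=0$ in $B_{r_N}$, and $u\ge A\ge\omega^2/c$ for $2^{1/\iota}\varrho(t)\le|x|<8$. Here $2^{1/\iota}\varrho(t)\le8e^{\ell}2^{-N}$. So the oscillation of $u$ on $Q_r(0,t_N)$ is at least $\exp(-c\sqrt N)$ whenever $r\ge2^{-N/2}$ and $N$ is large. We conclude as before.
\end{proof}

\end{document}
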